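# A short proof of geometric Langlands for hypergeometric sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamgarpour and Yi proved that every irreducible hypergeometric local system is the eigenvalue of a perverse Hecke eigensheaf. We give a short proof that treats the tame and wild cases together. Both level structures are instances of one object, a periodic sequence of linear forms on a lattice chain. Rigidity then follows from one elementary change of basis, and the first Hecke functor is computed by a bidiagonal matrix. Schur's lemma and Schur–Weyl duality give the full eigenproperty.

## 1. Introduction

### 1.1. Setting

We work in either of two settings.

* The field $k$ is finite, or algebraically closed of positive characteristic. Sheaves are constructible $\overline{\mathbb Q}_\ell$-complexes, with $\ell\ne\operatorname{char}k$.
* The field $k$ is $\mathbb C$. Sheaves are holonomic complexes of $\mathcal D$-modules, and "perverse" refers to the usual t-structure. Local systems are flat connections, placed so that their shift by the dimension is perverse.

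All functors are derived. A *constant* is a rank one local system on $\operatorname{Spec}k$. We write $\sim$ for isomorphism up to tensoring with a constant.

Let $\mathcal L_\psi$ be a nontrivial Artin–Schreier sheaf, or the exponential connection, on $\mathbb G_a$. Let $\mathcal L_\chi$ denote a Kummer sheaf on $\mathbb G_m$. These rank one local systems are multiplicative. The sheaves $\mathcal L_\psi$ and $\mathcal L_\chi$, for $\chi\neq1$, are geometrically nonconstant. For $\chi\ne1$ we have the standard Gauss sum computation:
$$R\Gamma_c(\mathbb G_{m,\bar k},\mathcal L_\chi)=0,\qquad R\Gamma_c(\mathbb G_{m,\bar k},\mathcal L_\chi\otimes\mathcal L_\psi^{-1})\text{ is a line in degree }1.\tag{1}$$

Fix $n\ge1$, $0\le m\le n$, and characters $\chi_1,\dots,\chi_n,\rho_1,\dots,\rho_m$ with
$$\chi_i\ne\rho_j\quad\text{for all }i,j.$$
Put $S=\{0,1,\infty\}$ if $m=n$ (the tame case) and $S=\{0,\infty\}$ if $m<n$ (the wild case). Let $U=\mathbb P^1\setminus S$.

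Write $\star$ for $!$-convolution on $\mathbb G_m$ and $\iota$ for inversion. Set $F_\chi=\mathcal L_\psi\otimes\mathcal L_\chi$ and $F^\rho=\iota^*F_\rho^{-1}$. Katz's hypergeometric sheaf is
$$\mathscr H=\big(F_{\chi_1}\star\dots\star F_{\chi_n}\star F^{\rho_1}\star\dots\star F^{\rho_m}\big)[n+m-1]\big|_U .$$
It is a geometrically irreducible local system of rank $n$ ([Ka, Theorem 8.4.2]; over $\mathbb C$, [Ka, §§3.2, 5.3]). Up to the coordinate changes $t\mapsto ct^{\pm1}$, these are all the irreducible hypergeometric local systems.

### 1.2. The theorem

In §2 we define stacks $\widetilde{\mathcal B}\to\mathcal B$ of rank $n$ bundles on $\mathbb P^1$ with level structure on $S$. The map is a torsor under a commutative group $L$, which carries a multiplicative local system $\gamma$. The automorphism group of a point of $\mathcal B$ maps to $L$. Following Yun, we call a $\bar k$-point *relevant* if $\gamma$ becomes constant on the identity component of its automorphism group.

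**Theorem.**

1. *Each connected component of $\mathcal B$ has exactly one relevant point. This point is open and has no nontrivial automorphisms.*
2. *There is a perverse Hecke eigensheaf on $\widetilde{\mathcal B}$ with eigenvalue $\mathscr H$. On each component it is geometrically irreducible, and it is the clean extension of a rank one local system on the open $L$-orbit.*

The eigenproperty is the full one: it holds for all representations of $\mathrm{GL}_n$, compatibly with tensor products and symmetry (§5). Our level structures include those of Kamgarpour and Yi (§6). Thus we recover their main theorem and both parts of its precise form [KY, Theorems 2, 10, 11].

### 1.3. Previous work

Heinloth, Ngô and Yun [HNY] treated the case $m=0$. Yun [Yu] treated rank two and developed the general theory of rigid automorphic data.

The general theorem is due to Kamgarpour and Yi [KY]. They prove rigidity separately in the two cases. The tame case uses the Bruhat cells of a mirabolic quotient. The wild case uses principal gradings, Vinberg representations and a characterisation of barycentres. They then apply Yun's general eigensheaf theorem and identify the eigenvalue by two computations of Frobenius traces.

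Jakob and Yun [JY] extended the method to euphotic data. Kamgarpour, Xu and Yi [KXY] extended wild rigidity to classical groups when the characteristic exceeds the Coxeter number. Over $\mathbb C$, Færgeman [Fa] constructed eigensheaves for all irreducible regular singular local systems, by much deeper methods. I know of no proof of the whole theorem other than that of [KY].

### 1.4. What is new

The contribution is the proof, which has three simplifications.

* One definition, formula (2), gives both the mirabolic level structure at $1$ and the wild level structure at $\infty$. Each step is therefore carried out once.
* Rigidity follows by examining one descent of a permutation (Proposition 2). No Vinberg theory or orbit classification is needed.
* Only the first Hecke functor is computed. The rest is formal (Proposition 5), so Yun's eigensheaf theorem is not used.

The argument uses no Frobenius traces, so it applies unchanged to connections. Over a finite field it gives the eigenvalue $\mathscr H$ over $k$, and not only over $\bar k$.

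Two ideas are taken from earlier work. The vanishing of equivariant sheaves at irrelevant points comes from [HNY, Yu]. Bidiagonal Hecke modifications appear in [HNY, §3] and [KY, §9]. Besides §1.1, we use only the six functors, basic facts about $\mathrm{Bun}_n$, Schur–Weyl duality, and the formal properties of Hecke functors that enter the definition of an eigensheaf.

## 2. One moduli problem

Choose a set $\Sigma\subset\mathbb Z$ that is a union of $n-m$ residue classes modulo $n$. Any choice works. Index the $\chi_i$ by $\mathbb Z/n$, and index the $\rho_a$ by the $m$ classes outside $\Sigma$.

Let $\mathcal E$ be a rank $n$ bundle on $\mathbb P^1$, and put $M=\Gamma(\mathbb G_m,\mathcal E)$. Complete flags in the fibres at $0$ and $\infty$ amount to two chains in $M$:
$$\cdots\supset M^i\supset M^{i+1}\supset\cdots,\qquad M^{i+n}=tM^i,\qquad M^1=\Gamma(\mathbb P^1\setminus\infty,\mathcal E),$$
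$$\cdots\subset M_a\subset M_{a+1}\subset\cdots,\qquad M_{a+n}=tM_a,\qquad M_n=\Gamma(\mathbb P^1\setminus0,\mathcal E).$$
All successive quotients are lines. Every sequence of linear forms on such a chain is required to be *periodic*, meaning that $\xi_{a+n}(tv)=\xi_a(v)$.

A **marked bundle** is a bundle with these two flags and with nonzero linear forms $\xi_a:M_a\to k$ such that
$$\xi_a|_{M_{a-1}}=\begin{cases}\xi_{a-1}&a\notin\Sigma,\\ 0&a\in\Sigma.\end{cases}\tag{2}$$
A **framing** of a marked bundle consists of nonzero linear forms $\lambda_i:M^i/M^{i+1}\to k$ and $\mu_a:M_a\to k$ such that
$$\mu_a|_{M_{a-1}}=\begin{cases}0&a\notin\Sigma,\\ \xi_{a-1}&a\in\Sigma.\end{cases}\tag{3}$$
Over a $k$-algebra $R$, the forms take values in $R$ and "nonzero" means surjective. Let $\mathcal B$ be the stack of marked bundles, and $\widetilde{\mathcal B}$ the stack of framed marked bundles.

Condition (2) has the following meaning.

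* If $\Sigma=\varnothing$, the $\xi_a$ glue to a $t$-invariant form on $M$. This is a nonzero covector on $M/(t-1)M$, the fibre of $\mathcal E$ at $1$.
* If $\Sigma\neq\varnothing$, then $\xi$ gives a form on $M_{c'-1}/M_{c-1}$ for each pair of consecutive elements $c<c'$ of $\Sigma$. Apart from periodicity, the only condition is that it be nonzero on the line $M_c/M_{c-1}$.

In both cases markings and framings are level structures on a finite-order neighbourhood of $S$. In both cases $\mathcal B$ is open in a rank $n$ vector bundle over the stack of bundles with two flags. Hence $\mathcal B$ is smooth of dimension
$$-n^2+2\tbinom n2+n=0,$$
and its connected components $\mathcal B^\alpha$ are indexed by $\alpha=\deg\mathcal E$.

Let $L=\mathbb G_m^n\times\mathbb G_m^m\times\mathbb G_a^{n-m}$. It acts on framings by rescaling the $\lambda_i$, rescaling the $\mu_a$ for $a\notin\Sigma$, and replacing $\mu_a$ by $\mu_a+u_a\xi_a$ for $a\in\Sigma$. This makes $\widetilde{\mathcal B}\to\mathcal B$ an $L$-torsor. On $L$ put
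$$\gamma=\Big(\mathop{\boxtimes}_{i}\mathcal L_{\chi_i}\Big)\boxtimes\Big(\mathop{\boxtimes}_{a\notin\Sigma}\mathcal L_{\rho_a}^{-1}\Big)\boxtimes\Big(\mathop{\boxtimes}_{a\in\Sigma}\mathcal L_\psi^{-1}\Big),$$
with indices taken modulo $n$. For a marked bundle $\mathbf E$, pulling back framings defines a homomorphism $\kappa:\operatorname{Aut}(\mathbf E)\to L$.

The **standard marked bundle** $\mathbf E_\alpha$ is defined on a space $M$ with $k$-basis $(e_a)_{a\in\mathbb Z}$ by
$$te_a=e_{a+n},\qquad M_a=\langle e_b:b\le a\rangle,\qquad M^i=\langle e_b:b+\alpha\ge i\rangle,\qquad \xi_a(e_a)=1 .$$
It has degree $\alpha$. Its standard framing has $\lambda_{a+\alpha}(e_a)=1$ for all $a$, $\mu_a(e_a)=1$ for $a\notin\Sigma$, and $\mu_a(e_a)=0$ for $a\in\Sigma$. We denote the framed object by $\widetilde{\mathbf E}_\alpha$.

## 3. Rigidity

Call a $k$-basis $(e_a)_{a\in\mathbb Z}$ of $M$ *adapted* if $te_a=e_{a+n}$ and there is a bijection $w:\mathbb Z\to\mathbb Z$, with $w(a+n)=w(a)+n$, such that
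$$M_a=\langle e_b:b\le a\rangle,\qquad M^i=\langle e_b:w(b)\ge i\rangle .$$
The next lemma is the Birkhoff decomposition. We include the classical argument, which goes back to Dedekind and Weber.

**Lemma 1.** *Adapted bases exist.*

*Proof.* For $v\ne0$ put $\deg v=\min\{a:v\in M_a\}$ and $\operatorname{ord}v=\max\{i:v\in M^i\}$. Sufficiently negative twists of $\mathcal E$ have no sections, so $\operatorname{ord}v-\deg v$ is bounded above. Choose $e_a$ of degree $a$ and of the largest possible order $w(a)$, with $e_{a+n}=te_a$.

If $a<b$ and $w(a)=w(b)$, subtracting a multiple of $e_a$ from $e_b$ raises its order, which is impossible. So $w$ is injective. Since it commutes with translation by $n$, it is bijective.

If $v$ has degree $a$, subtracting a multiple of $e_a$ lowers its degree without lowering its order. By the bound above, repeating this step leads to $0$. Thus the $e_a$ span $M$. Their degrees are distinct and so are their orders. This gives linear independence and the description of both chains. ∎

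By (2) and (3), in an adapted basis a marking is determined by the numbers $\xi_a(e_a)$. A framing is then determined by the numbers $\lambda_{w(a)}(e_a)$ and $\mu_a(e_a)$.

**Proposition 2.**

(a) *The automorphism group scheme of $\mathbf E_\alpha$ is trivial, and $\mathbf E_\alpha:\operatorname{Spec}k\to\mathcal B^\alpha$ is an open immersion.*

(b) *If a marked bundle $\mathbf E$ over $\bar k$ is not isomorphic to any $\mathbf E_\alpha$, there is a homomorphism $h$ from $\mathbb G_m$ or $\mathbb G_a$ to $\operatorname{Aut}(\mathbf E)$ such that $(\kappa h)^*\gamma$ is nonconstant.*

*Proof.* (a) An automorphism over $R$ preserves $M^{a+\alpha}\cap M_a=Re_a$ and the form $\xi_a$, so it fixes $e_a$. Hence $\operatorname{Spec}k\to\mathcal B$ is a monomorphism. The stack $\mathcal B$ is smooth of dimension $0$ and this point has no infinitesimal automorphisms, so its tangent space is zero. The monomorphism is therefore étale, hence an open immersion.

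(b) Suppose first that some adapted basis has $\xi_a(e_a)=0$ for some $a$. Then $a\notin\Sigma$, because $\xi_a\neq0$. By (2), all the forms $\xi_c$ vanish on the vectors $e_b$ with $b\equiv a \pmod n$. Multiplying these vectors by $u\in\mathbb G_m$, and fixing the other basis vectors, is therefore an automorphism $h(u)$. It multiplies $\lambda_{w(a)}$ and $\mu_a$ by $u$ and fixes the rest of the framing. So $(\kappa h)^*\gamma=\mathcal L_{\chi_{w(a)}/\rho_a}$, which is nonconstant.

Now suppose that $\xi_a(e_a)\ne0$ for every $a$ and every adapted basis. Choose such a basis and rescale it so that all $\xi_a(e_a)=1$. If $w$ were increasing, it would be a translation and $\mathbf E$ would be standard. So $w(a-1)>w(a)$ for some $a$, and in particular $n\geq 2$. For $u\in\mathbb G_a$ define
$$h(u)e_b=\begin{cases}e_b+ue_{b-1}&b\equiv a\pmod n,\\ e_b&\text{otherwise.}\end{cases}$$
This one-parameter group commutes with $t$ and preserves both chains.

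If $a\notin\Sigma$, the adapted basis $(h(-1)e_b)_b$ has $\xi_a(e_a-e_{a-1})=0$, contrary to our assumption. Hence $a\in\Sigma$. By (2), $\xi_c(e_{a-1})=0$ for all $c\ge a$, so $h(u)$ preserves the marking. By (3), it replaces $\mu_a$ by $\mu_a+u\xi_a$ and fixes the rest of the framing. So $(\kappa h)^*\gamma=\mathcal L_\psi^{-1}$, which is nonconstant. ∎

This proves part 1 of the Theorem.

By Proposition 2(a), the orbit of $\widetilde{\mathbf E}_\alpha$ gives an open immersion $j_\alpha:L\hookrightarrow\widetilde{\mathcal B}^\alpha$. Since $\dim L=2n$, we put
$$A_\alpha=j_{\alpha!}\gamma[2n].$$
For a variety $Y$, call a sheaf $F$ on $\widetilde{\mathcal B}^\alpha\times Y$ *equivariant* if there is an isomorphism $\mathrm{act}^*F\cong\gamma\boxtimes F$, where $\mathrm{act}$ is the action map of $L$. No cocycle condition will be needed.

**Lemma 3.** *If $F$ is equivariant, then $F\cong j_{\alpha!}\gamma\boxtimes F|_{\widetilde{\mathbf E}_\alpha\times Y}$. Moreover $j_{\alpha!}\gamma=j_{\alpha*}\gamma$, and $A_\alpha$ is an equivariant, geometrically irreducible perverse sheaf.*

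*Proof.* Let $(\widetilde{\mathbf E},y)$ be a $\bar k$-point outside $L\times Y$, and take $h$ from Proposition 2(b). The family $\kappa h(u)\cdot\widetilde{\mathbf E}$ is isomorphic, via $h(u)$, to the constant family. Equivariance shows that $(\kappa h)^*\gamma\otimes F_{(\widetilde{\mathbf E},y)}$ is constant. Hence the stalk $F_{(\widetilde{\mathbf E},y)}$ is zero.

So $F$ is extended by zero from $L\times Y$. Restricting the equivariance isomorphism to $L\times\widetilde{\mathbf E}_\alpha\times Y$ gives the first claim.

Since $\gamma$ is multiplicative, $j_{\alpha!}\gamma$ and $j_{\alpha*}\gamma$ are equivariant by smooth base change and the projection formula. Thus $j_{\alpha*}\gamma$ vanishes outside $L$, and $A_\alpha$ is the intermediate extension of $\gamma[2n]$. ∎

## 4. The first Hecke functor

Consider the stack of triples $(\widetilde{\mathbf E},z,\mathcal E')$, where $z\in U$ and $\mathcal E'\subset\mathcal E$ has quotient of length one supported at $z$. Since $z\notin S$, the bundle $\mathcal E'$ inherits flags, a marking and a framing by restriction. Let $p_1$ send the triple to the resulting point $\widetilde{\mathbf E}'$, and let $p_2$ send it to $(\widetilde{\mathbf E},z)$. The Hecke functor of the standard representation is
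$$H(F)=p_{2!}\,p_1^*F[n-1].$$
This is the convention of [KY, §5]. A Tate twist in this formula would only change the constants below.

**Proposition 4.** *For every $\alpha$ we have $H(A_{\alpha-1})\sim A_\alpha\boxtimes\mathscr H$.*

*Proof.* The maps $p_1$ and $p_2$ commute with $L$, so $H(A_{\alpha-1})$ is equivariant. By Lemma 3 it equals $A_\alpha\boxtimes E_\alpha$, where $E_\alpha[2n]$ is its restriction to $\widetilde{\mathbf E}_\alpha\times U$. We compute this restriction by base change.

Only modifications with $\mathbf E'\cong\mathbf E_{\alpha-1}$ contribute, and this isomorphism is unique. So we must list the maps $f:\mathbf E_{\alpha-1}\to\mathbf E_\alpha$ that are isomorphisms near $S$ and respect the flags and markings. The following description is valid over any $k$-algebra.

Respecting the chains means that $f(e_a)\in M^{a+\alpha-1}\cap M_a=\langle e_{a-1},e_a\rangle$. Thus
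$$f(e_a)=y_ae_a-x_ae_{a-1},$$
with $x_a,y_a$ depending only on $a$ modulo $n$. The map $f$ is an isomorphism at $0$ and $\infty$ exactly when all $x_a$ and $y_a$ are invertible. It respects the markings exactly when $\xi_a(fe_a)=1$ for all $a$. By (2), this says that $(x_a,y_a)$ lies on the curve
$$C_a=\begin{cases}\{(x,y)\in\mathbb G_m^2:y-x=1\}&a\notin\Sigma,\\ \{(x,y)\in\mathbb G_m^2:y=1\}&a\in\Sigma.\end{cases}$$
Finally $\det f=\prod y_a-t^{-1}\prod x_a$. So $f$ is a modification of length one at
$$z=\prod_{a=1}^n x_a/y_a .$$
The maps in question are therefore parametrised by the open subset of $C_1\times\dots\times C_n$ on which $z\in U$.

The framing pulled back along $f$ has the following coordinates in $L$:
$$\lambda_{a+\alpha-1}(fe_a)=-x_a,\qquad \mu_a(fe_a)=\begin{cases}y_a&a\notin\Sigma,\\-x_a&a\in\Sigma.\end{cases}$$
Write $\chi=\chi_{a+\alpha-1}$ and, for $a\notin\Sigma$, $\rho=\rho_a$. Up to a constant, $\gamma$ pulls back to $N_1\boxtimes\dots\boxtimes N_n$, where
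$$N_a=\begin{cases}\mathcal L_\chi(x)\otimes\mathcal L_\rho^{-1}(y)&a\notin\Sigma,\\ \mathcal L_\chi(x)\otimes\mathcal L_\psi(x)&a\in\Sigma.\end{cases}$$
Let $K_a$ be the $!$-direct image of $N_a$ under $x/y:C_a\to\mathbb G_m$. The Künneth formula gives
$$E_\alpha\sim(K_1\star\dots\star K_n)[n-1]\big|_U.\tag{4}$$

For $a\in\Sigma$ we have $K_a=F_\chi$. For $a\notin\Sigma$ we claim that $K_a\sim F_\chi\star F^\rho[1]$. Indeed, $F_\chi\star F^\rho$ is the $!$-direct image of
$$\mathcal L_\psi(X-Y)\otimes\mathcal L_\chi(X)\otimes\mathcal L_\rho^{-1}(Y)$$
under $X/Y:\mathbb G_m^2\to\mathbb G_m$. The diagonal $X=Y$ contributes nothing, by (1) and $\chi\ne\rho$. Its complement is isomorphic to $\mathbb G_m\times C_a$ via $(X,Y)=(ux,uy)$, with $u=Y-X$. There the sheaf is $(\mathcal L_\psi^{-1}\otimes\mathcal L_{\chi/\rho})\boxtimes N_a$, and $X/Y=x/y$. The claim follows from (1).

As $a$ runs through $\mathbb Z/n$, each $\chi_i$ and each $\rho_j$ occurs once. Convolution is commutative, so (4) gives $E_\alpha\sim\mathscr H$. ∎

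Write $H(A_{\alpha-1})\cong(A_\alpha\otimes c_\alpha)\boxtimes\mathscr H$ with $c_\alpha$ a constant. Define constants $b_\alpha$, for all $\alpha\in\mathbb Z$, by taking $b_0$ trivial and $b_\alpha=b_{\alpha-1}\otimes c_\alpha$. Let $A$ be the perverse sheaf equal to $A_\alpha\otimes b_\alpha$ on $\widetilde{\mathcal B}^\alpha$. Then
$$H(A)\cong A\boxtimes\mathscr H.\tag{5}$$

## 5. From the first Hecke functor to all of them

We recall the definition of an eigensheaf from [Ga, §§2.7–2.8]; see also [BD, §5], [MV], and [HNY, §2] for level structures. Geometric Satake gives functors $H_V$, linear in $V\in\operatorname{Rep}(\mathrm{GL}_n)$, from sheaves on $\widetilde{\mathcal B}\times Y$ to sheaves on $\widetilde{\mathcal B}\times U\times Y$. They commute with pullback in $Y$ and with tensoring by sheaves on $Y$. We have $H_{\mathrm{Std}}=H$, and $H_{\mathbf 1}$ is pullback. There are natural isomorphisms
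$$H_VH_W\cong\sigma^*H_WH_V\quad(\textit{swap}),\qquad (H_VH_W)|_\Delta\cong H_{V\otimes W}\quad(\textit{fusion}).$$
Here $\sigma$ exchanges the two copies of $U$, and $\Delta$ is the diagonal. The swaps satisfy the relations of the symmetric group. Fusion is associative, unital and compatible with swaps. On the diagonal, the swap is induced by the usual isomorphism $V\otimes W\cong W\otimes V$.

A rank $n$ local system $E$ on $U$ gives a tensor functor $V\mapsto E_V$. Say that an isomorphism $\eta:H_VA\to A\boxtimes E_V$ has *type* $V$. If $\eta$ and $\eta'$ have types $V$ and $W$, put
$$\eta*\eta'=(\eta\boxtimes1)\circ H_V(\eta'):\ H_VH_WA\longrightarrow A\boxtimes E_V\boxtimes E_W .$$
Its restriction to $\Delta$ is an isomorphism $\eta\cdot\eta'$ of type $V\otimes W$. Both products are associative. Say that $\eta$ and $\eta'$ *commute* if the swap carries $\eta*\eta'$ to $\eta'*\eta$.

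A nonzero sheaf $A$ is a **Hecke eigensheaf with eigenvalue $E$** if there are isomorphisms $\epsilon_V$ of type $V$, natural in $V$ and with $\epsilon_{\mathbf 1}=\mathrm{id}$, such that for all $V$ and $W$:

* **(S)** $\epsilon_V$ and $\epsilon_W$ commute;
* **(F)** $\epsilon_V\cdot\epsilon_W=\epsilon_{V\otimes W}$.

The idea that for $\mathrm{GL}_n$ it suffices to have $\epsilon_{\mathrm{Std}}$ commuting with itself is known; see [FGV, §1] and [Ga, §3]. We give a full proof, which also shows that irreducibility makes this commutation automatic.

**Proposition 5.** *Let $A$ be perverse and geometrically irreducible on each component of $\widetilde{\mathcal B}$. Let $E$ be a geometrically irreducible local system of rank $n$ on $U$. If there is an isomorphism $\epsilon:H(A)\to A\boxtimes E$, then $A$ is a Hecke eigensheaf with eigenvalue $E$.*

*Proof.* **Step 1: symmetry.** We claim that
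$$\epsilon^{*r}:H^rA\to A\boxtimes E^{\boxtimes r}$$
is $\mathfrak S_r$-equivariant for every $r$. On a component of $\widetilde{\mathcal B}\times U^r$, the target is a shift of a geometrically irreducible perverse sheaf. By Schur's lemma, the two equivariant structures differ there by a character of $\mathfrak S_r$. This character is trivial or the sign.

Suppose that $r>n$ and that the character is the sign. Restrict to the diagonal $U\subset U^r$. On our component, the sign-isotypic summand of the source is then isomorphic to the invariant summand of the target:
$$H_{\wedge^r\mathrm{Std}}A\cong A\boxtimes\operatorname{Sym}^rE .$$
The left side is zero and the right side is not. This proves the claim for $r>n$.

The claim for smaller $r$ follows by descending induction. Indeed, $\epsilon^{*(r+1)}=(\epsilon^{*r}\boxtimes1)\circ H^r(\epsilon)$, and $H^r(\epsilon)$ is $\mathfrak S_r$-equivariant by naturality.

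**Step 2: polynomial representations.** Define $\epsilon_{\mathrm{Std}^{\otimes r}}$ as the restriction of $\epsilon^{*r}$ to the diagonal. By Schur–Weyl duality, $\operatorname{Hom}(\mathrm{Std}^{\otimes r},\mathrm{Std}^{\otimes s})$ is zero for $r\ne s$ and is spanned by permutations for $r=s$. Step 1 therefore shows that these isomorphisms are natural and satisfy (S). They satisfy (F) by construction.

By naturality they extend uniquely to direct sums of summands of tensor powers, that is, to polynomial representations. The identities (S) and (F) pass to sums and summands.

**Step 3: inverting the determinant.** Let $\delta=\det^N$ with $N\ge0$. Since $E_\delta$ has rank one, $\eta\mapsto\eta\cdot\epsilon_\delta$ is a bijection from isomorphisms of type $V$ to those of type $V\otimes\delta$. For any $V$, choose $N$ so that $V\otimes\delta$ is polynomial, and define $\epsilon_V$ by
$$\epsilon_V\cdot\epsilon_\delta=\epsilon_{V\otimes\delta}.$$
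By Step 2, this is independent of $N$ and natural in $V$.

Swapping past a fused pair is the composite of two swaps, and $E_\delta$ can be cancelled. Hence an isomorphism that commutes with $\epsilon_\delta$ and with $\epsilon_W\cdot\epsilon_\delta$ also commutes with $\epsilon_W$. Applying this once gives (S) when one of $V,W$ is polynomial. Applying it again gives (S) in general.

For (F), take $N$ large. Using (S) to reorder factors, we get
$$\epsilon_V\cdot\epsilon_W\cdot\epsilon_\delta\cdot\epsilon_\delta=\epsilon_{V\otimes\delta}\cdot\epsilon_{W\otimes\delta}=\epsilon_{V\otimes W\otimes\delta\otimes\delta}=\epsilon_{V\otimes W}\cdot\epsilon_\delta\cdot\epsilon_\delta .$$
Cancelling $\epsilon_\delta$ twice gives (F). ∎

Lemma 3, formula (5) and Proposition 5 prove part 2. **The proof of the Theorem is complete.**

## 6. The level structures of Kamgarpour and Yi

This section is a dictionary. It checks that the automorphic data of [KY, §7] are a case of §2.

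The group $\mathrm{GL}_n$ is transitive on nonzero covectors. The upper triangular group is transitive on covectors with nonzero first coordinate. So, at each point of $S$, the flags and markings are all locally isomorphic to one model. The level group of $\mathcal B$ is the stabiliser of that model. As before, it acts on framings through a homomorphism $\kappa$.

**Tame case.** The stabilisers are Iwahori subgroups at $0$ and $\infty$, and the preimage of the mirabolic subgroup at $1$. The map $\kappa$ records the diagonal entries at $0$ and $\infty$. These are the groups of [KY, §7.1].

**Wild case.** The group at $0$ is again an Iwahori subgroup. At $\infty$, put $d=n-m$ and let $v_1,\dots,v_n$ be the standard basis of $k((t^{-1}))^n$. Give $t^rv_j$ the weight $j+rd$. The parahoric $P$ attached to $\check\rho/d$ in [KY] is the stabiliser of the increasing weight filtration. Its subgroup $P(i)$ consists of the $g$ such that $g-1$ lowers weights by at least $i$.

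Order the vectors $t^rv_j$ first by weight and then by $j$, and call them $(e_a)_{a\in\mathbb Z}$. Then $te_a=e_{a+n}$. Let $\Sigma$ index the vectors with $j\le d$; these are the first vectors of each weight. Attach $\rho_j$ to the class of $v_{d+j}$.

Take as model the chain defined by this ordered basis, with $\xi_a=e_c^*$, where $c$ is the largest element of $\Sigma$ with $c\le a$. Its stabiliser consists of the $g\in P$ that act on each graded piece by an upper triangular matrix with first row $(1,0,\dots,0)$. This is exactly the group $J=B_\phi P(1)$ of [KY, §7.2].

Write $c^-$ for the predecessor of $c$ in $\Sigma$. A framing of the model is given by $\mu_a=e_a^*$ for $a\notin\Sigma$ and $\mu_c=e_{c^-}^*$ for $c\in\Sigma$. So $\kappa(g)$ records the entries $e_a^*(ge_a)$ and $e_{c^-}^*(ge_c)$. The former are the nontrivial diagonal entries of the $B_\phi$-component. The sum of the latter is the functional of [KY],
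$$\phi=E_{12}^*+\dots+E_{d-1,d}^*+E_{d,1}^*\qquad(\phi=E_{11}^*\text{ if }d=1).$$

**Conclusion.** In both cases $\mathcal B$ is the stack $\mathrm{Bun}_{\mathcal G'}$ of [KY]. Framings consist of linear forms, so changing a local trivialisation by $g$ changes the induced framing by $\kappa(g)^{-1}$. The resulting character sheaf is $\kappa^*\gamma^{-1}$. It is $\chi^{-1}$ at $0$, and $\rho$ or $\rho\cdot\psi\phi$ at $\infty$, as in [KY].

Part 1 of the Theorem therefore gives strict rigidity, [KY, Theorem 10]. The remaining condition in that definition concerns the centre. It holds because a degree zero line bundle on $\mathbb P^1$ with one trivialised fibre is unique up to unique isomorphism.

The eigensheaf of [KY] lives on a stack $\mathrm{Bun}_{\mathcal G}$. In the tame case this stack is $\widetilde{\mathcal B}$. In the wild case it is a torsor over $\widetilde{\mathcal B}$ under the smooth connected unipotent group $\ker(\kappa|_J)/P(2)$. Shifted pullback along this torsor preserves perversity, irreducibility and cleanness, and commutes with the Hecke functors. So $A$ gives a perverse eigensheaf on $\mathrm{Bun}_{\mathcal G}$ with eigenvalue $\mathscr H$, as asserted in [KY, Theorems 2 and 11].

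**Remark.** In [KY, §6.4] the sheaf is transported from degree $0$ to the other degrees by rotating an Iwahori lattice chain. This rotation permutes the characters, whereas Hecke functors preserve them. For this reason we use the same $\gamma$ in every degree.
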